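# Rank jumps by two on every elliptic K3 surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every elliptic K3 surface over a number field has, after an extension of absolutely bounded degree, infinitely many fibres whose Mordell–Weil rank exceeds the generic rank by at least two. If there is a non-reduced fibre, two can be replaced by three. The fibres where the rank jumps by at least one form a non-thin set. For surfaces whose Picard lattice $U\oplus\langle-2d\rangle$ is defined over the ground field, we obtain rank jumps without any field extension for all $d\notin\{1,2,3,5\}$.

## 1. Introduction

An *elliptic K3 surface* over a field $k$ is a K3 surface $X$ with a genus one fibration $\pi:X\to\mathbb P^1_k$ and a section $O$ defined over $k$. We write $E$ for the generic fibre. If $k$ is a number field and $L/k$ is finite, put
$$\mathcal R_n(L)=\{t_0\in\mathbb P^1(L):\ X_{t_0}\text{ is smooth and }\operatorname{rank}X_{t_0}(L)\ge \operatorname{rank}E(L(t))+n\}.$$
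The fibration has the *rank jump property* if $\mathcal R_1(k)$ is infinite. It has the *potential rank jump property* if $\mathcal R_1(L)$ is infinite for some $L$. Thin sets are understood in the sense of Serre [Se].

### Previous results

* Bogomolov and Tschinkel [BT] proved potential density of rational points on elliptic K3 surfaces, and Lai and Nakahara [LN] gave a uniform version. This gives the potential rank jump property in geometric generic rank zero. Their tool, non-torsion rational multisections, implicitly gives a jump by one in positive rank as well.
* Salgado [Sa2] and Pasten–Salgado [PS] obtained jumps by one on certain K3 surfaces with two fibrations. Combining Gvirtz-Chen–Mezzedimi [GM] with Colliot-Thélène [CT] shows that $\mathcal R_1(L)$ is non-thin for some $L$ whenever $X$ has a second genus one fibration.
* Garbagnati and Salgado [GS, Theorem 1.1] treat $\operatorname{Pic}X=U\oplus\langle-2d\rangle$. They prove the potential rank jump property for $d\ne2,3$. They prove the rank jump property for $d\equiv3\pmod 4$, $d\neq3$. See [AS] for an analogue in genus two.
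* Jumps by two or more are known for classes of rational elliptic surfaces [Sa1, LS, DS]. For K3 surfaces I know of such results only for special surfaces, such as Elkies's surface of rank 17 [El].

### New results

**Theorem A.** *There is an absolute constant $N$ with the following property. For every elliptic K3 surface over a number field $k$, there is an extension $l/k$ of degree at most $N$ such that, for every finite extension $L/l$:*

1. *$\mathcal R_2(L)$ is infinite;*
2. *$\mathcal R_3(L)$ is infinite if $\pi$ has a non-reduced geometric fibre;*
3. *$\mathcal R_1(L)$ is not thin.*

There is no hypothesis on the Picard number, the torsion or the $j$-invariant. The theorem therefore covers the exceptions $d=2,3$ of [GS] and all other Picard numbers, and it replaces a jump by one with a jump by two.

Parts (1) and (2) are the main results. I have not seen (3) stated, but it can also be extracted from [CT] and the proof of [GM, Proposition 3.3]. Parts (1) and (2) rest on the following geometric theorem.

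**Theorem B.** *For every complex elliptic K3 surface there is a Galois cover $D\to\mathbb P^1$ of degree at most $8$, with $g(D)\le1$, such that*
$$\operatorname{rank}E(\mathbb C(D))\ge\operatorname{rank}E(\mathbb C(t))+2$$
*and $E$ has a place of bad reduction over $\mathbb C(D)$. If $\pi$ has a non-reduced fibre, the same holds with $+3$ in place of $+2$.*

We also improve the part of [GS, Theorem 1.1] that concerns the ground field.

**Theorem C.** *Let $X$ be an elliptic K3 surface over a number field $k$ with $\operatorname{Pic}X=\operatorname{Pic}X_{\bar k}\cong U\oplus\langle-2d\rangle$.*

1. *If $d\notin\{1,2,3,5\}$, then $\mathcal R_1(k)$ is infinite.*
2. *If $d\notin\{1,2,3,5,7,13\}$, then $\mathcal R_1(k)$ is not thin.*
3. *If $d\equiv1\pmod3$ and $d\ge10$, then $\mathcal R_2(l)$ is infinite for some $l/k$ of degree at most $2$.*

The equality $\operatorname{Pic}X=\operatorname{Pic}X_{\bar k}$ is also implicit in the ground field argument of [GS]. That argument uses a bisection defined over $k$ which, with the fibre and the zero section, generates $\operatorname{Pic}X_{\bar k}$. Part (2) of Theorem C is a direct combination of known theorems.

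I do not compute $N$, and I do not settle the rank jump property over $k$ itself for $d\in\{1,2,3,5\}$.

### Method

A Tate–Shafarevich twist of $X$ of order three can be chosen to contain a smooth rational trisection. The Galois closure of this trisection has genus at most one. The differences of its three branches give two new independent sections of $X$, unless $E$ has a rational 3-isogeny. Two twists of order two do the same job, unless $E$ has a rational 2-torsion point. If both obstructions occur, then $E$ comes from $X_1(6)$ up to quadratic twist, and we use Noether–Lefschetz theory instead.

Several ingredients have precedents. Finding rational curves on twists is an idea of [BT]. Twists of order two of the general elliptic K3 surface were studied in [vG]. Composing quadratic base changes goes back to Néron; see [Sa1, El]. Galois closures of trisections appear, for another purpose, in [RS]. Quadratic twists are used to raise the rank of K3 surfaces in [Kl].

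## 2. Results that we quote

We use standard facts on K3 surfaces [Hu] and elliptic surfaces [SS], together with the following results. In (Q1)–(Q4), $k$ is a number field.

**(Q1)** [Si, Theorem C]. Let $D/k$ be a smooth projective geometrically connected curve. Let $A$ be an elliptic curve over $k(D)$ that is non-constant over $\bar k(D)$, for instance one with a place of bad reduction. Then specialization $A(k(D))\to A_x(k)$ is injective for all but finitely many $x\in D(k)$.

**(Q2)** [CT, Théorème 1.2(2)]. Let $Y$ be a smooth $k$-variety with $Y(k)$ not thin. Let $Y\dashrightarrow X$ be a dominant map such that $Y\dashrightarrow\mathbb P^1$ has geometrically integral generic fibre. Then $\mathcal R_1(k)$ is not thin.

**(Q3)** [GM, Theorem 1.1 and Remark 3.4]. If a K3 surface $Y/k$ has two distinct genus one fibrations, then $Y(l)$ is not thin for some $l/k$ of absolutely bounded degree. This persists over finite extensions of $l$ by [Se, Proposition 3.2.1].

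**(Q4)** [De, Theorem 1.1]. Let $Y/k$ be a smooth projective simply connected surface with $Y(k)$ Zariski dense. Suppose that $Y$ has two genus one fibrations over $\mathbb P^1_k$ and that no curve is contracted by both. Then $Y(k)$ is not thin.

**(Q5)** [GM, Theorem 4.5]; see [GS, Proposition 3.10]. A K3 surface over $\overline{\mathbb Q}$ with Picard lattice $U\oplus\langle-2d\rangle$ and $d\notin\{1,2,3,5,7,13\}$ has at least two genus one fibrations.

**(Q6)** [Og, Theorem 1.1]. In a non-trivial smooth family of K3 surfaces over a disc, the Picard number exceeds its minimum on a dense subset.

## 3. Tate–Shafarevich twists

In §§3–5 the ground field is $\mathbb C$, and $K=\mathbb C(t)$.

Let $F$ be the fibre class and put $G=O+F$. Then $F^2=G^2=0$, $F\cdot G=1$, and
$$H^2(X,\mathbb Z)=\langle F,G\rangle\oplus\Lambda,\qquad \Lambda\cong U^2\oplus E_8(-1)^2 .$$
Fix a non-zero holomorphic 2-form $\omega$, and let
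$$\Omega=\{x\cdot\omega:\ x\in H^2(X,\mathbb Z)\}\subset\mathbb C .$$
This is a free abelian group of rank $22-\rho(X)\ge2$.

**Lemma 3.1.** *The group $\Omega$ is generated by the numbers $b\cdot\omega$ with $b\in\Lambda$ and $b^2=-2$. It is also generated by those with $b\in\Lambda$ and $b^2=0$.*

*Proof.* Since $F\cdot\omega=G\cdot\omega=0$, it suffices to generate $\Lambda$. Let $e_1,f_1,e_2,f_2$ be the standard basis of $U^2$, and let $r_1,\dots,r_{16}$ be a root basis of $E_8(-1)^2$. The vectors $r_j$, $e_i+r_1$, $f_i+r_1$ have square $-2$ and generate $\Lambda$. The vectors $e_i$, $f_i$, $r_j+e_1+f_1$ have square $0$ and generate $\Lambda$. ∎

### 3.1. The surfaces $Y_c$

We recall Kodaira's analytic twists in an explicit form.

Choose the coordinate $t$ so that the fibres over $\Delta=\{|t|<1\}$ are smooth. Then $\pi^{-1}(\Delta)$ is the quotient of $\Delta\times\mathbb C$, with coordinates $(t,z)$, by a holomorphically varying lattice. The zero section is $z=0$. Here $\omega=h(t)\,dt\wedge dz$ with $h$ nowhere zero. Replacing $z$ by $h(t)z$, we may assume $\omega=dt\wedge dz$.

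For $c\in\mathbb C$, glue $X_{\rm out}=\pi^{-1}(\mathbb P^1\smallsetminus\{0\})$ to $X_{\rm in}=\pi^{-1}(\Delta)$ by
$$(t,z)_{\rm out}\sim\Bigl(t,\ z-\frac{c}{2\pi i\,t}\Bigr)_{\rm in}\qquad(0<|t|<1).$$
The result is a compact complex surface $Y_c$ with a genus one fibration $\pi_c:Y_c\to\mathbb P^1$, and $Y_0=X$. The gluing preserves $dt\wedge dz$, so $\omega$ induces a nowhere vanishing holomorphic 2-form $\omega_c$ on $Y_c$.

**Lemma 3.2.** *The surface $Y_c$ is a K3 surface. There is an isometry $H^2(Y_c,\mathbb Z)\cong H^2(X,\mathbb Z)$, preserving the fibre class, under which*
$$\operatorname{NS}(Y_c)=\{x:\ x\cdot\omega+c\,(x\cdot F)=0\}.\tag{1}$$

*Proof.* Let $\chi$ be a smooth function on $\Delta$ that is $0$ near $0$ and $1$ for $|t|\ge1/2$. Define $\phi:X\to Y_c$ to be the identity into $X_{\rm out}$ over $|t|>1/2$. Over $\Delta$, put
$$\phi(t,z)=\Bigl(t,\ z-\frac{c\,\chi(t)}{2\pi i\,t}\Bigr)_{\rm in}.$$
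The two definitions agree on the overlap, and $\phi$ is an orientation-preserving diffeomorphism over $\mathbb P^1$. So $Y_c$ is simply connected, and hence is a K3 surface. Moreover
$$\phi^*\omega_c=\omega+c\,\pi^*\Bigl(\frac1{2\pi i}\,d\chi\wedge\frac{dt}t\Bigr).$$
The form in parentheses has integral $1$ over $\mathbb P^1$ by Stokes' theorem. Thus $[\phi^*\omega_c]=[\omega]+cF$, and (1) follows from the Lefschetz $(1,1)$-theorem. ∎

**Lemma 3.3.** *Let $m$ be prime, let $b\in\Lambda$ satisfy $b\cdot\omega\notin m\Omega$, and put $c=(b\cdot\omega)/m$.*

1. *The surface $Y_c$ is projective, $mG-b\in\operatorname{NS}(Y_c)$, and $m$ divides $x\cdot F$ for every $x\in\operatorname{NS}(Y_c)$.*
2. *If $b^2=-2$, then $Y_c$ contains a smooth rational curve $R$ with $R\cdot F=m$.*
3. *If $b^2=0$, then $Y_c$ has a genus one fibration different from $\pi_c$.*

*Proof.* (1) Formula (1) shows that $mG-b\in\operatorname{NS}(Y_c)$. Since $(mG-b+nF)^2>0$ for large $n$, the surface is projective. If $x\in \operatorname{NS}(Y_c)$, then $(x\cdot F)c\in\Omega$. As $c$ has order $m$ in $\mathbb C/\Omega$, we get $m\mid x\cdot F$.

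(2) Consider the classes $M\in\operatorname{NS}(Y_c)$ with $M^2=-2$ and $M\cdot F=m$. The class $mG-b$ is one of them. All of them are effective, by Riemann–Roch and because $F$ is nef. Choose one of least degree with respect to a fixed ample class, and represent it by an effective divisor $M$.

Some irreducible component $R$ of $M$ satisfies $M\cdot R<0$. Then $R^2<0$, so $R$ is a smooth rational curve with $R^2=-2$. If $R\cdot F=0$, the reflected class $M+(M\cdot R)R$ contradicts minimality. So $0<R\cdot F\le m$, and part (1) gives $R\cdot F=m$.

(3) The class $f=mG-b$ is isotropic and satisfies $f\cdot F>0$. It is primitive because $b\notin m\Lambda$. Hence some product $w$ of reflections in $(-2)$-curves makes $w(f)$ nef, and $w(f)$ is the fibre class of a genus one fibration [Hu, Chapters 2 and 8].

By part (1), each of these reflections fixes $F$ modulo $mH^2(Y_c,\mathbb Z)$. So $w(f)=F$ would give $f\equiv F\pmod m$. This is false, since the $\Lambda$-component of $f$ is $-b\notin m\Lambda$. ∎

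### 3.2. The group of twisted sections

Let $D\to\mathbb P^1$ be a finite map from a smooth connected projective curve. Let $\mathcal S_c(D)$ be the set of holomorphic maps $D\to Y_c$ over $\mathbb P^1$.

The gluing is additive in $c$. Fibrewise addition and negation in the two charts therefore give maps
$$\mathcal S_c(D)\times\mathcal S_{c'}(D)\to\mathcal S_{c+c'}(D),\qquad \mathcal S_c(D)\to\mathcal S_{-c}(D).$$
Singular fibres cause no difficulty. Near such a fibre every $Y_c$ equals $X$, local sections are points of a Weierstrass model with meromorphic coordinates, and the group law is rational in these coordinates.

So $\mathcal S(D)=\bigsqcup_c\mathcal S_c(D)$ is an abelian group. There is an exact sequence
$$0\to E(\mathbb C(D))\to\mathcal S(D)\xrightarrow{\ \gamma\ }\mathbb C,$$
where $\gamma$ takes the value $c$ on $\mathcal S_c(D)$.

If $D\to\mathbb P^1$ is Galois with group $\Gamma$, then $\Gamma$ acts on $\mathcal S(D)$, the action preserves $\gamma$, and $\mathcal S(D)^\Gamma=\mathcal S(\mathbb P^1)$. A section of $\pi_c$ has intersection number $1$ with $F$, so formula (1) gives
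$$\gamma(\mathcal S(\mathbb P^1))\subset\Omega.\tag{2}$$

Let $R\subset Y_c$ be an irreducible curve of degree $n>0$ over $\mathbb P^1$, and let $D$ be the Galois closure of its normalization. The $n$ maps $D\to R$ over $\mathbb P^1$ give elements $P_1,\dots,P_n\in\mathcal S_c(D)$. We call them the *branches* of $R$. The Galois group permutes them faithfully and transitively.

**Proposition 3.4.** *There are a projective K3 surface $Y$, two distinct genus one fibrations $p,p'$ on $Y$, and a dominant rational map $\psi:Y\dashrightarrow X$ with $\pi\psi=p$.*

*Proof.* By Lemma 3.1 there is $b\in\Lambda$ with $b^2=0$ and $b\cdot\omega\notin2\Omega$. Lemma 3.3 with $m=2$ gives $Y=Y_c$, $p=\pi_c$ and $p'$.

Take an irreducible curve in $Y$ of degree $n>0$ over the base of $p$. The sum of its branches is an element $s\in\mathcal S_{nc}(\mathbb P^1)$. The formula $\psi(y)=ny-s(p(y))$ defines a meromorphic map $Y_c\dashrightarrow Y_0=X$ over $\mathbb P^1$. It is surjective on smooth fibres, and it is rational because both surfaces are projective. ∎

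### 3.3. Independence of the branches

A *rational subgroup* of $E$ is a subgroup of $E(\bar K)$ stable under $\operatorname{Gal}(\bar K/K)$.

**Lemma 3.5.** *Let $m\in\{2,3\}$, and assume that $E$ has no rational subgroup of order $m$. Let $D\to\mathbb P^1$ be Galois, with group a transitive subgroup $\Gamma\subset S_m$. Let $P_1,\dots,P_m\in\mathcal S(D)$ satisfy $gP_i=P_{g(i)}$ for all $g\in\Gamma$. Suppose that*
$$P_1+\dots+P_m\notin m\,\mathcal S(\mathbb P^1).\tag{3}$$
*Then the differences $P_i-P_j$ generate a subgroup $A\subset E(\mathbb C(D))$ of rank $m-1$, and $A\cap E(K)$ is finite. Condition (3) holds whenever $\gamma(P_1)\notin\Omega$.*

*Proof.* All the $P_i$ have the same image under $\gamma$, so $A\subset E(\mathbb C(D))$. If $\sum P_i=mQ$ with $Q\in\mathcal S(\mathbb P^1)$, then $\gamma(P_1)=\gamma(Q)\in\Omega$ by (2). This proves the last assertion.

The group $\Gamma$ contains an $m$-cycle $\sigma$, and $\langle\sigma\rangle$ is normal in $\Gamma$. The operator $1+\sigma+\dots+\sigma^{m-1}$ kills $A$. In particular $m$ kills $A\cap E(K)$. It also follows that $A$ is a module over $\mathbb Z[\zeta_m]$, with $\zeta_m$ acting as $\sigma$. This module is generated by $P_1-\sigma P_1$, so $A$ either has rank $m-1$ or is finite.

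Suppose that $A$ is finite. Then $|A^\sigma|=|A/(1-\sigma)A|$. This number is $1$ or $m$, because $A$ is a cyclic module and $\mathbb Z[\zeta_m]/(1-\zeta_m)=\mathbb F_m$. The group $A^\sigma$ is $\Gamma$-stable, so the hypothesis on $E$ forces $A^\sigma=0$. Hence $1-\sigma$ is bijective on $A$. Multiplication by $m$ is then bijective too, since $m$ is a unit times $(1-\zeta_m)^{m-1}$.

Now $\sum P_i-mP_1\in A$. So the coset $P_1+A$ contains exactly one element $Q$ with $mQ=\sum P_i$. The coset and the equation are both $\Gamma$-stable, so $Q\in\mathcal S(D)^\Gamma=\mathcal S(\mathbb P^1)$. This contradicts (3). ∎

**Lemma 3.6.** *The Galois closure $D$ of a map $\mathbb P^1\to\mathbb P^1$ of degree $3$ has genus at most one.*

*Proof.* If the map is Galois, then $D=\mathbb P^1$. Otherwise the group is $S_3$. Suppose there are $u$ simple and $v$ total branch points. Riemann–Hurwitz gives $u+2v=4$, and then
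$$2g(D)-2=-12+3u+4v=-2v\le0.\qquad∎$$

## 4. A family of quadratic twists

For distinct points $a,s$ of the line with coordinate $u$, let $K_{a,s}$ be the quadratic extension of $\mathbb C(u)$ ramified exactly at $a$ and $s$. Twisting an elliptic curve by this extension changes the Kodaira types only at $a$ and $s$. There it acts by
$$I_n\leftrightarrow I_n^*\ \ (n\ge0),\qquad II\leftrightarrow IV^*,\qquad III\leftrightarrow III^*,\qquad IV\leftrightarrow II^*.$$
The starred types are exactly the non-reduced ones. In each pair, the Euler number of the starred type is larger by $6$.

**Lemma 4.1.** *Let $E_0$ be an elliptic curve over $\mathbb C(u)$, and fix $a\in\mathbb P^1$. For a point $s\ne a$ of good reduction, let $E_{a,s}$ be the twist of $E_0$ by $K_{a,s}$, and let $Z_s$ be its minimal elliptic surface. Suppose that $Z_s$ has Euler number $24$ and at least three singular fibres other than the one over $s$. (These conditions do not depend on $s$.) Then $E_{a,s}(\mathbb C(u))$ has positive rank for infinitely many $s$.*

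*Proof.* The $Z_s$ are K3 surfaces. Spreading out the minimal model from $\mathbb C(s)$, we see that they form a smooth projective family over a suitable small disc in the $s$-line.

The critical values of $Z_s\to\mathbb P^1$ form a set $\Sigma\cup\{s\}$, where $\Sigma$ is fixed and $|\Sigma|\ge3$. Only finitely many Möbius transformations send $\Sigma$ into a given finite set. So $\Sigma\cup\{s\}$ is projectively equivalent to a given set for only finitely many $s$.

A K3 surface has at most countably many genus one fibrations, since each is determined by its fibre class. Each isomorphism class of K3 surfaces therefore occurs for at most countably many $s$. Hence the family is non-trivial.

By (Q6), $\rho(Z_s)$ exceeds its minimum for infinitely many $s$. The Kodaira types are constant in the family, so the Shioda–Tate formula gives positive Mordell–Weil rank for these $s$. ∎

## 5. Proof of Theorem B

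We use two elementary observations.

**(a)** A Galois cover of $\mathbb P^1$ with group $(\mathbb Z/2)^n$ and at most four branch points has genus at most one. Conversely, every Galois cover of genus at most one has at most four branch points. Both statements follow from
$$2g-2=|\Gamma|\Bigl(-2+\sum_p(1-1/e_p)\Bigr)$$
and the fact that inertia groups are cyclic.

**(b)** Call a quadratic extension $K'/K$ *good* if $E(K')$ contains a non-torsion point negated by the involution of $K'/K$. Equivalently, the corresponding quadratic twist has positive rank. Over the compositum of $n$ distinct good extensions, the rank of $E$ is at least $\operatorname{rank}E(K)+n$. Indeed, the $n$ points belong to distinct non-trivial characters of the Galois group.

The following four cases cover all possibilities.

### Case 1: there is a non-reduced fibre

Let $\nu$ be the number of singular fibres. A singular fibre with Euler number $e_v$ has $e_v$ components if it is multiplicative, and $e_v-1$ if it is additive. The Shioda–Tate formula gives
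$$18\ge\rho(X)-2\ge\sum_v(e_v-2)=24-2\nu .$$
So $\nu\ge3$. If $\nu=3$, equality holds throughout and all singular fibres are additive.

Choose a non-reduced fibre, of type other than $I_0^*$ if possible, and let $a$ be the point below it. We check the hypotheses of Lemma 4.1 for $E_0=E$. The Euler number of $Z_s$ is $24-6+6=24$.

If the chosen fibre is not of type $I_0^*$, it stays singular after twisting. Then $Z_s$ has $\nu\ge3$ singular fibres away from $s$.

Otherwise every additive fibre of $X$ has Euler number at most $6$. This excludes $\nu=3$, so $Z_s$ has $\nu-1\ge3$ singular fibres away from $s$.

Lemma 4.1 now gives distinct points $s_1,s_2,s_3$ of good reduction such that each $K_{a,s_i}$ is good. Their compositum defines a cover $D$ of degree $8$, branched only at $a,s_1,s_2,s_3$. By (a) and (b), $g(D)\le1$ and the rank grows by at least $3$. The singular fibres not over $a$ stay singular after base change. This proves the theorem in Case 1.

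*From now on all fibres are reduced.* The condition on bad reduction is then automatic. A multiplicative fibre stays singular under every base change. If there is no multiplicative fibre, every singular fibre has Euler number at most $4$, so there are at least six of them. By (a), one of them lies outside the branch locus of $D$.

### Case 2: $E$ has no rational subgroup of order 3

By Lemma 3.1, choose $b\in\Lambda$ with $b^2=-2$ and $b\cdot\omega\notin3\Omega$. Put $c=(b\cdot\omega)/3$, so that $c\notin\Omega$. By Lemma 3.3, $Y_c$ contains a smooth rational trisection $R$.

The Galois closure $D$ of $R$ has degree at most $6$, and $g(D)\le 1$ by Lemma 3.6. Lemma 3.5, applied to the branches of $R$, shows that the rank grows by at least $2$.

### Case 3: $E$ has no rational subgroup of order 2

The space $\Omega/2\Omega$ has dimension at least $2$. By Lemma 3.1 there are $b_1,b_2\in\Lambda$ of square $-2$ such that $b_1\cdot\omega$ and $b_2\cdot\omega$ are independent in $\Omega/2\Omega$. Put $c_i=(b_i\cdot\omega)/2$. Then
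$$n_1c_1+n_2c_2\notin\Omega\quad\text{unless $n_1$ and $n_2$ are both even.}\tag{4}$$
By Lemma 3.3, $Y_{c_i}$ contains a smooth rational bisection $R_i$. By Lemma 3.5, each extension $K_i=\mathbb C(R_i)$ is good.

Suppose $K_1\ne K_2$. Each has two branch points, so their compositum works by (a) and (b).

Suppose $K_1=K_2$. Identify $R_1$ and $R_2$ with a single double cover $D\cong\mathbb P^1$, with involution $\sigma$. The two inclusions give elements $Q_i\in\mathcal S_{c_i}(D)$. For coprime integers $n_1,n_2$, put $P=n_1Q_1+n_2Q_2$. Then $\gamma(P)\notin\Omega$ by (4). Lemma 3.5, applied to $P$ and $\sigma P$, shows that
$$P-\sigma P=n_1(Q_1-\sigma Q_1)+n_2(Q_2-\sigma Q_2)$$
is non-torsion. Hence the two points $Q_i-\sigma Q_i\in E(\mathbb C(D))$ are independent. Both are negated by $\sigma$, so the rank grows by at least $2$ over $D$.

### Case 4: $E$ has rational subgroups of orders 2 and 3

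Then $E$ has a rational cyclic subgroup of order $6$. Galois acts on it through a character $\varepsilon$ with values in $(\mathbb Z/6)^\times=\{\pm1\}$. The quadratic twist $E^\varepsilon$ has a $K$-point of order $6$. It is therefore the pullback of the universal curve $E_0$ under a morphism $g:\mathbb P^1_t\to X_1(6)=\mathbb P^1_u$.

The curve $E_0$ has exactly four singular fibres, of types $I_1,I_2,I_3,I_6$ [Be]. In particular $E^\varepsilon$ is semistable. If $\varepsilon$ were non-trivial, it would ramify somewhere, and $E$ would have a non-reduced fibre there. So $E=g^*E_0$. Comparing Euler numbers gives $24=12\deg g$. Thus $K=K_{a,a'}$ as an extension of $\mathbb C(u)$, for two points $a,a'$.

Apply Lemma 4.1 to $E_0$ and $a$. The twists have Euler number $12+6+6=24$, and at least four singular fibres away from $s$. We obtain distinct points $s_1,s_2\notin\{a,a'\}$ such that each $E_{a,s_i}$ has positive rank.

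The fields $K\cdot K_{a,s_1}$ and $K\cdot K_{a,s_2}$ are then distinct good extensions of $K$. Their compositum is a $(\mathbb Z/2)^3$-extension of $\mathbb C(u)$ branched only at $a,a',s_1,s_2$, so it has genus at most one by (a). Over $K$ it is Galois of degree $4$, and the rank grows by at least $2$ by (b).

This completes the proof of Theorem B. ∎

## 6. Proof of Theorem A

**Lemma 6.1.** *Let $D$ be a smooth projective geometrically connected curve of genus at most one over a number field $k$. Suppose that $D$ has a map of degree at most $2$ onto $\mathbb P^1_k$; this holds if $D(k)\neq\emptyset$. Then $D(l)$ is infinite for some $l/k$ of degree at most $2$.*

*Proof.* The infinitely many points above $\mathbb P^1(k)$ have degree at most $2$. In genus zero, the field of definition of any one of them works.

In genus one, let $\iota$ be the covering involution. The map $x\mapsto[x]-[\iota x]$ is a finite morphism $D\to\operatorname{Jac}D$. By Northcott's theorem, $\operatorname{Jac}D$ has only finitely many torsion points of degree at most $2$. So some $x$ of degree at most $2$ has non-torsion image, and we take $l=k(x)$. ∎

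Let $X$ be an elliptic K3 surface over a field $\kappa$ of characteristic zero. An *$n$-datum* for $X$ consists of the following objects, all defined over $\kappa$:

* a smooth projective geometrically connected curve $D$ of genus at most one with a rational point, and a finite map $D\to\mathbb P^1$ such that $E$ has a place of bad reduction over $\kappa(D)$;
* $n$ independent points of $E(\kappa(D))$ whose traces to $E(\kappa(t))$ are zero;
* $Y,p,p',\psi$ as in Proposition 3.4.

Over $\mathbb C$, Theorem B and Proposition 3.4 give a 2-datum, and a 3-datum if there is a non-reduced fibre. Here we use that the kernel of the trace has rank $\operatorname{rank}E(\mathbb C(D))-\operatorname{rank}E(\mathbb C(t))$.

**Lemma 6.2.** *There is an absolute constant $N_1$ such that every elliptic K3 surface over a number field has a 2-datum over an extension of degree at most $N_1$. If it has a non-reduced geometric fibre, the same holds for a 3-datum.*

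*Proof.* Elliptic K3 surfaces are given by equations $y^2=x^3+a_4x+a_6$, where $a_4,a_6$ are binary forms of degrees $8$ and $12$. The conditions are that the discriminant is non-zero and that no point has $\operatorname{ord}a_4\ge4$ and $\operatorname{ord}a_6\ge6$. Such pairs form an open subscheme $\mathcal A_2\subset\mathbb A^{22}_{\mathbb Q}$.

The surfaces with a non-reduced fibre form the closed subset $\mathcal A_3\subset \mathcal A_2$ where some point has $\operatorname{ord}a_4\ge2$ and $\operatorname{ord}a_6\ge3$. Fix $n\in\{2,3\}$. By Noetherian induction, it suffices to bound the degree on a dense open subset of each integral closed subscheme $V\subset\mathcal A_n$.

Embed $\mathbb Q(V)$ in $\mathbb C$, and choose an $n$-datum for the resulting complex surface. There is a finitely generated extension of $\mathbb Q(V)$ over which the datum, the minimal elliptic surface over $D$, and all components of its singular fibres are defined. Write this field as $\mathbb Q(V')$, with $V'\to V$ dominant, and spread everything out over $V'$.

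After shrinking $V'$, every specialization is an $n$-datum. The only condition that needs comment is independence of the points. We may assume that the Kodaira types are constant over $V'$. We may also assume that all intersection numbers between the $n$ sections, the zero section and the fibre components are constant. By Shioda's height formula [SS], the height matrix of the $n$ points is then constant, so it stays non-singular.

Finally, choose a closed point of the generic fibre of $V'\to V$. It extends to a subscheme of $V'$ that is finite étale, of some degree $N_V$, over a dense open subset $V^\circ\subset V$. For any number field $k$, every point of $V^\circ(k)$ lifts to $V'$ over an extension of degree at most $N_V$. ∎

*Proof of Theorem A.* Put $n=3$ if there is a non-reduced geometric fibre, and $n=2$ otherwise. Apply Lemma 6.2, Lemma 6.1 and (Q3) in turn. We obtain an extension $l/k$ of absolutely bounded degree and an $n$-datum over $l$ such that, for every finite $L/l$, the set $D(L)$ is infinite and $Y(L)$ is not thin.

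The $n$ points of the datum have trace zero, while the trace acts on $E(L(t))$ as multiplication by $\deg(D\to\mathbb P^1)$. Hence
$$\operatorname{rank}E(L(D))\ge\operatorname{rank}E(L(t))+n.$$
By (Q1), all but finitely many points of $D(L)$ map into $\mathcal R_n(L)$. This proves (1) and (2).

The map $\pi\psi=p$ has geometrically integral generic fibre, so (3) follows from (Q2). ∎

## 7. Proof of Theorem C

Embed $\bar k$ in $\mathbb C$. In all parts of the theorem $d\ge4$. We have
$$\operatorname{Pic}X=\langle F,G\rangle\oplus\mathbb Z\beta,\qquad\beta^2=-2d.$$
No class of square $-2$ is orthogonal to $F$. So all fibres are irreducible, and the singular ones have type $I_1$ or $II$. In particular there are at least $12$ singular fibres.

Summing the points of a divisor on the generic fibre gives an isomorphism
$$\operatorname{Pic}X/\langle F,G\rangle\cong E(K)\cong\mathbb Z .\tag{5}$$
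A $(-2)$-curve is the only effective divisor in its class, so every $(-2)$-curve is defined over $k$. This applies to the infinitely many sections. Hence $X(k)$ is Zariski dense.

**Proof of (2).** By (Q5), $X_{\bar k}$ has a second genus one fibration. Its fibre class lies in $\operatorname{Pic}X$, so it is given by a morphism $X\to\mathbb P^1_k$. The fibres of $\pi$ are irreducible, so no curve is contracted by both fibrations. By (Q4), $X(k)$ is not thin. Now apply (Q2) with $Y=X$. ∎

The other two parts need two lemmas.

**Lemma 7.1.** *The curve $E/K$ has no rational subgroup of order $2$ or $3$.*

*Proof.* Order $2$ is excluded by (5). Suppose that $E\to E'$ is a 3-isogeny over $K$, and let $X'$ be the minimal elliptic surface of $E'$. The isogeny and its dual give dominant rational maps between $X$ and $X'$ in both directions. So $p_g(X')=1$, and $X'$ has Euler number $24$.

Where $X$ has a fibre $I_1$, the kernel must be the subgroup $\mu_3$ of the Tate curve, so $X'$ has a fibre $I_3$. Where $X$ has a fibre $II$, the fibre of $X'$ is additive and has Euler number at least $2$. Comparing Euler numbers shows that $X$ has no fibre $I_1$.

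The $j$-invariant then has no poles, and it vanishes at the fibres of type $II$. So $j=0$ identically. This makes $E(K)$ a $\mathbb Z[\zeta_3]$-module, which has even rank. That contradicts (5). ∎

The curves in the next lemma are those of [GS, Theorem 4.2]. We include a proof of their irreducibility.

**Lemma 7.2.** *Let $m\in\{2,3\}$, $d\equiv1\pmod m$ and $d\ge m^2+1$. Then*
$$M=\frac{d-1}{m}F+mG+\beta$$
*is the class of a smooth rational curve $R$. The differences of its branches generate a group of rank $m-1$ that has finite intersection with $E(K)$.*

*Proof.* Since $M^2=-2$ and $M\cdot F=m$, the class $M$ is effective. Some irreducible component $C$ of an effective representative satisfies $C\cdot M<0$, and hence $C^2=-2$.

Write $C=xF+nG+y\beta$. Then $1\le n\le m$ and $xn=dy^2-1$. A direct computation gives
$$mn\,(C\cdot M)=d(my-n)^2-m^2-n^2 .$$
If $n<m$, negativity forces $d<m^2+n^2$. The only possibility is $(m,n,d)=(3,2,10)$, and then $2x=10y^2-1$ is impossible. So $n=m$ and $d(y-1)^2<2$. Hence $y=1$ and $C=M$.

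By (5), the sum of the branches of $R=C$ generates $E(K)$. If this sum were $mQ$ with $Q\in\mathcal S(\mathbb P^1)$, then $\gamma(Q)=0$ and so $Q\in E(K)$, a contradiction. Thus condition (3) holds, and Lemmas 7.1 and 3.5 give the last assertion. ∎

**Proof of (1).** By part (2), only $d=7$ and $d=13$ remain. Apply Lemma 7.2 with $m=2$ and $m=3$ respectively. In the first case $R\cdot O=1$, and in the second $R\cdot F=3$. So $R$ is a genus zero curve over $k$ with a divisor of odd degree, and $R\cong\mathbb P^1_k$.

The inclusion of $R$ in $X$ defines a point of $E(k(R))$. No non-zero multiple of it lies in $E(k(t))$, since otherwise all differences of branches would be torsion. The map $R\to\mathbb P^1$ has at most four branch points, so $E$ has bad reduction somewhere over $k(R)$. Now (Q1) shows that $\mathcal R_1(k)$ is infinite. ∎

**Proof of (3).** Lemma 7.2 with $m=3$ gives a trisection $R$, and $R\cong\mathbb P^1_k$ as above. Let $H$ be the Galois closure of $k(R)/k(t)$, so that $[H:k(R)]\le2$.

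If $k$ is not algebraically closed in $H$, then $H=l(R)$ for a quadratic extension $l/k$, and we put $D=R$. Otherwise $H=k(D)$ for a geometrically connected curve $D$. This curve has genus at most one by Lemma 3.6, and degree at most $2$ over $R$. Lemma 6.1 then gives $l/k$ of degree at most $2$ with $D(l)$ infinite.

In both cases $D(l)$ is infinite and the three branches of $R$ are defined over $l(D)$. By Lemma 7.2,
$$\operatorname{rank}E(l(D))\ge\operatorname{rank}E(l(t))+2.$$
The cover $D\to\mathbb P^1$ has at most four branch points, so bad reduction persists. By (Q1), $\mathcal R_2(l)$ is infinite. ∎
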